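\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Mean dimension and the emptiness problem]{On the mean dimension and the emptiness problem for symbolic algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
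\begin{abstract}
Let $G$ be a finitely generated group and let $K$ be an uncountable algebraically closed field.
An algebraic subshift of finite type is the set of configurations in $(K^m)^G$ satisfying all translates of finitely many polynomial equations.
We prove that if $G$ is amenable and not virtually cyclic, then every non-negative upper semicomputable real number is the algebraic mean dimension of such a subshift, and that no other value occurs when $G$ has decidable word problem.
Without assuming amenability, we prove that the emptiness problem for these subshifts is decidable if and only if $G$ is virtually cyclic.
The same condition characterizes the groups to which the difference Nullstellens\"atze of Ovchinnikov, Pogudin, and Scanlon extend.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{ccp}, Ceccherini-Silberstein, Coornaert, and Phung, building on work of Gromov~\cite{gromov-esav}, proved a Garden of Eden theorem for cellular automata whose alphabet is an algebraic variety.
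Their method is to replace the logarithm of the number of patterns by the Krull dimension of the set of patterns.
Topological entropy then turns into \emph{algebraic mean dimension}.
Wibmer~\cite{wibmer} studied the corresponding invariant for ordinary difference equations, asked which values it can take, and proposed extending the theory to several commuting shifts.
Pogudin, Scanlon, and Wibmer~\cite{psw} examined whether the consistency of difference equations remains decidable when the sequences are indexed by something other than $\N$ or $\Z$.
For a finitely generated group $G$, these two problems read as follows.
\begin{quote}
Consider finite systems of polynomial equations in unknown functions on $G$ and their translates.
When $G$ is amenable, which real numbers occur as the mean dimension of the space of solutions?
For which $G$ can one decide whether there is a solution?
\end{quote}
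We answer the first question for all groups with decidable word problem that are not virtually cyclic, and the second one for all finitely generated groups.
The statements require a few definitions.
\par
Let $k$ be a field and let $m \geq 1$.
The group $G$ acts on the polynomial ring $k[x_{h,i} : h \in G,\ 1 \leq i \leq m]$ by $g x_{h,i} \coloneqq x_{gh,i}$.
A \emph{system} over $(G,k)$ in $m$ unknowns is a finite subset $P$ of this ring.
A \emph{memory set} of $P$ is a finite set $M \subset G$ such that only variables $x_{h,i}$ with $h \in M$ appear in $P$.
We write $I(P)$ for the ideal generated by all the translates $gP$, and we call $P$ \emph{consistent} if $1 \notin I(P)$.
Given a field $K \supset k$ and the alphabet $A \coloneqq K^m$, a \emph{solution} of $P$ over $K$ is a configuration $c \in A^G$ at which $I(P)$ vanishes.
The set $\Sigma \subset A^G$ of all solutions is called an \emph{algebraic subshift of finite type} over $(G,K)$.
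If $K$ is uncountable and algebraically closed, then $\Sigma$ is non-empty exactly when $P$ is consistent.
\par
For a finite set $\Omega \subset G$, equip $\Sigma_\Omega \coloneqq \{c\vert_\Omega : c \in \Sigma\} \subset A^\Omega$ with the Zariski topology.
If $K$ is algebraically closed and $G$ is amenable with F\o lner net $(F_i)$, the \emph{algebraic mean dimension} of $\Sigma$ is defined in~\cite{ccp} as
\[
\mdim(\Sigma) \coloneqq \limsup_i \frac{\dim(\Sigma_{F_i})}{|F_i|},
\]
where $\dim$ is Krull dimension.
\par
A real number is \emph{upper semicomputable} if it is the limit of a computable non-increasing sequence of rational numbers.
Hochman and Meyerovitch~\cite{hm} showed that, for $d \geq 2$, the entropies of subshifts of finite type over $\Z^d$ with finite alphabet are exactly the non-negative upper semicomputable numbers.
Barbieri~\cite{barbieri} raised the problem for general amenable groups and solved it for several classes of groups by transferring the result from $\Z^2$.
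Our first theorem says that, in the algebraic category, no copy of $\Z^2$ is needed.

\begin{theorem}
\label{t:values}
Let $G$ be a finitely generated amenable group that is not virtually cyclic and let $K$ be an uncountable algebraically closed field.
Then the following hold:
\begin{enumerate}[\rm (i)]
\item
every non-negative upper semicomputable real number is the algebraic mean dimension of a non-empty algebraic subshift of finite type over $(G,K)$;
\item
if $G$ has decidable word problem, then no other value occurs.
\end{enumerate}
\end{theorem}

For $G = \Z^d$ with $d \geq 2$, this describes the dimensions of finite systems of partial difference equations with constant coefficients.
That special case could also be derived from the construction in~\cite{hm}, which prescribes the maximal frequency of a symbol.
The theorem makes no assertion about $G = \Z$.
As there are upper semicomputable numbers that are not computable, we get the following.

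\begin{corollary}
Every finitely generated amenable group that is not virtually cyclic carries a non-empty algebraic subshift of finite type whose algebraic mean dimension is not computable, and in particular is transcendental.
\end{corollary}

We turn to consistency.
Ovchinnikov, Pogudin, and Scanlon~\cite{ops} proved that it is decidable for $G = \Z$, by bounding the number of translates that have to be inspected.
They also proved that a consistent system over $\Z$ has a solution over every algebraically closed field containing its coefficients, even a countable one.
On the other hand, it is shown in~\cite{psw} that, in characteristic zero, consistency is undecidable over $\Z^2$, over $\N^2$, and over the free monoid on two generators.
Since subshifts of finite type with finite alphabet are algebraic, it is also undecidable over every group with undecidable domino problem.
The next theorem completes the picture for groups.
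Finite groups count as virtually cyclic, and algorithms receive group elements as words in a fixed generating set.

\begin{theorem}
\label{t:consistency}
Let $G$ be a finitely generated group, let $k$ be $\Q$ or $\F_p$, and let $\overline{k}$ be an algebraic closure of $k$.
Then each of the following conditions implies the other three:
\begin{enumerate}[\rm (a)]
\item
$G$ is virtually cyclic;
\item
there is an algorithm deciding whether a system over $(G,k)$ is consistent;
\item
every consistent system over $(G,k)$ has a solution over $\overline{k}$;
\item
for all $m, \delta \geq 1$ and every finite $M \subset G$, there is a finite $\Omega \subset G$ such that, for every inconsistent system $P$ over $(G,\overline{k})$ in $m$ unknowns, of degree at most $\delta$, and with memory set $M$, the translates $gP$, $g \in \Omega$, generate the unit ideal.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) is the algebraic counterpart of the conjecture of Ballier and Stein~\cite{ballier-stein}, according to which the domino problem is decidable exactly for virtually free groups (see~\cite{barbieri-bitar} for recent related work).
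The dividing line is not the same, and our results imply nothing about finite alphabets.
Example~\ref{ex:complete} shows that the non-completeness of the alphabet $K^m$ matters.
\par
Let us explain the approach.
With a finite alphabet, one needs something like a grid to hold the tape of a Turing machine.
A few field elements can hold the whole memory of a counter machine, so here a computation only needs a path.
The difficulty is to force a computation to begin.
We start one at every point of $G$ and let computations of the same age merge.
Each point must then be crossed by boundedly many of them, which leads to the following notion.

\begin{definition}
\label{def:drain}
A \emph{drain} on a group $G$ is a sequence $(W_t)_{t \in \N}$ of subsets of $G$ for which there exist a finite set $M \subset G$ and an integer $C$ such that
\begin{enumerate}[\rm (D1)]
\item $W_0 = G$;
\item $gM \cap W_{t+1} \neq \varnothing$ for all $t \in \N$ and $g \in W_t$;
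\item each $g \in G$ belongs to $W_t$ for at most $C$ values of $t$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{t:drain}
A finitely generated group admits a drain if and only if it is not virtually cyclic.
\end{theorem}

The computations carried by a drain take infinitely many values at each site.
Inside a finite window, however, these values are algebraic over the values on the boundary of the window.
By the boundary estimate on which~\cite{ccp} relies, they contribute nothing to the algebraic mean dimension.
This is what allows us to realize a prescribed value exactly.
\par
Section~\ref{sec:background} gathers the results that we quote.
Section~\ref{sec:sft} shows how to convert local rules into systems.
In Section~\ref{sec:mdim}, we express algebraic mean dimension through transcendence degrees and prove that it is upper semicomputable.
Drains are constructed in Section~\ref{sec:drains}, the main case being that of superpolynomial growth.
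They are applied to mean dimension in Section~\ref{sec:realization} and to consistency in Section~\ref{sec:consistency}.
The three theorems are deduced in Section~\ref{sec:main}.
Section~\ref{sec:counterexamples} shows the role of some hypotheses, and we close with a few questions.

\section{Background material and preliminary results}
\label{sec:background}

Throughout, $\N = \{0,1,2,\dots\}$ and all groups are countable.

\subsection{Amenable groups and growth}
We use right F\o lner nets, as in~\cite{ccp}.
If $(F_i)$ is such a net and $E \subset G$ is finite and non-empty, then
\begin{equation}
\label{e:folner}
\lim_i \frac{|F_i E|}{|F_i|} = \lim_i \frac{|\{g \in G : gE \subset F_i\}|}{|F_i|} = 1
\end{equation}
(see~\cite[Section~5.4]{book}).
We need Gromov's polynomial growth theorem~\cite{gromov-growth} in the form proved by van den Dries and Wilkie~\cite{vdd-wilkie}.

\begin{theorem}
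\label{t:growth}
Let $G$ be a finitely generated group that is not virtually nilpotent and let $V(r)$ be the cardinality of a ball of radius $r$ in a word metric on $G$.
Then, for every $d$, one has $V(r) \geq r^d$ for all large enough $r$.
\end{theorem}

\subsection{Ordinary difference equations}
The following is the case of constant coefficients of Theorems~3.1 and~7.1 in~\cite{ops}.
It holds in every characteristic.

\begin{theorem}
\label{t:ops}
Let $k$ be a field and let $P$ be a system over $(\Z,k)$ in $m$ unknowns, of degree at most $\delta$, with memory set $\{0,\dots,l\}$.
\begin{enumerate}[\rm (i)]
\item
There is an integer $\beta$, computable from $m$, $\delta$, and $l$ alone, such that $P$ is consistent if and only if its translates by $0, \dots, \beta$ generate a proper ideal.
\item
If $k$ is algebraically closed and $P$ is consistent, then $P$ has a solution in $(k^m)^\Z$.
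\end{enumerate}
\end{theorem}

\subsection{Counter machines}
\label{ss:machines}
A \emph{counter machine} has a finite set $Q$ of states and $r$ counters with values in $\Z$.
Its transition rule reads the current state and the set of counters that vanish.
It prescribes a new state and an affine map with integer coefficients, which is applied to the vector of counters.
This defines a self-map $\Phi$ of $Q \times \Z^r$.
The \emph{run} is the orbit under $\Phi$ of the \emph{initial value}, which consists of a given state and zero counters.
Increments and decrements already suffice to simulate every Turing machine~\cite[Chapter~14]{minsky}.
In particular, it is undecidable whether the run reaches a designated halting state.
\par
If $D$ is an abelian group containing $\Z$, the same rule defines a self-map $\Phi$ of $Q \times D^r$.
We shall mostly take for $D$ the multiplicative group of a field, the integer $n$ being identified with $\lambda^n$ for some $\lambda$ of infinite order.
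Affine equations over $D$ are then equalities between monomials.

\subsection{The local lemma}
Let $(\omega_\iota)_{\iota \in J}$ be a countable family of independent random variables, each with finitely many values.
A \emph{simple test} is a family of events $E_\iota$ indexed by a finite subset of $J$, with $E_\iota$ determined by $\omega_\iota$.
Its \emph{value} $X$ is the number of these events that occur.
A \emph{pair test} is a family of events $E_{\iota \iota'}$ indexed by a finite set of ordered pairs with $\iota \neq \iota'$, with $E_{\iota\iota'}$ determined by $(\omega_\iota,\omega_{\iota'})$.
Its \emph{value} $X$ is the largest number of occurring events whose index sets $\{\iota,\iota'\}$ are pairwise disjoint.
In both cases, the \emph{mass} $\mu$ of the test is the sum of the probabilities of its events.

\begin{lemma}
\label{l:sampling}
Consider a countable collection of tests, each sharing an index with at most $\ell$ others.
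Suppose that $3e(\ell+1) \leq e^{\kappa/2}$.
Then there is an outcome for which every test satisfies $X \leq 6\mu + \kappa$ and every simple test satisfies $|X - \mu| \leq \sqrt{\kappa\mu} + \kappa$.
\end{lemma}

\begin{proof}
Events with disjoint index sets are independent.
A union bound, as in~\cite{erdos-tetali}, gives $\Prob(X \geq j) \leq \mu^j/j! \leq (e\mu/j)^j$.
Taking $j = \lceil 6\mu+\kappa \rceil$, we see that the first inequality fails with probability at most $2^{-\kappa} \leq e^{-\kappa/2}$.
For a simple test, the Chernoff bound $\Prob(|X-\mu| \geq u) \leq 2\exp(-u^2/(2\mu+2u/3))$ (see~\cite[Theorems~2.1 and~2.8]{jlr}) shows that the second inequality fails with probability at most $2e^{-\kappa/2}$, because $u = \sqrt{\kappa\mu}+\kappa$ satisfies $u^2 \geq \kappa(\mu+u)$.
\par
Thus each test fails with probability at most $\varepsilon \coloneqq 3e^{-\kappa/2}$, independently of all the tests with which it shares no index.
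Since $e\varepsilon(\ell+1) \leq 1$, the Lov\'asz local lemma~\cite[Corollary~5.1.2]{alon-spencer} provides an outcome passing any given finite set of tests.
We conclude by compactness of the space of outcomes.
\end{proof}

\section{Algebraic subshifts of finite type}
\label{sec:sft}

A \emph{constructible rule} over $k$ with memory set $M$ is a Boolean combination of equations $f_1 = 0, \dots, f_l = 0$, where the $f_j$ are polynomials over $k$ in the variables $x_{h,i}$ with $h \in M$ and $1 \leq i \leq m$.
A configuration \emph{obeys the rule at} $g \in G$ if it satisfies the same Boolean combination of the equations $gf_j = 0$.

\begin{lemma}
\label{l:rule}
From a constructible rule over $k$, one can effectively build a system $P$ over $(G,k)$ in $m+l$ unknowns, with memory set $M \cup \{1_G\}$ and with degree bounded in terms of $l$ and the degrees of the $f_j$, such that the following holds.
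Let $K \supset k$ be a field, $c \in (K^m)^G$, and $g \in G$.
Then $c$ obeys the rule at $g$ if and only if the $l$ new coordinates at $g$ can be chosen so that $gP$ vanishes.
This choice is unique and its entries lie in $k(c\vert_{gM})$.
\end{lemma}

\begin{proof}
Introduce unknowns $y_1,\dots,y_l$ and the equations $y_j(y_jf_j-1) = f_j(y_jf_j-1) = 0$.
They say that $y_j = 1/f_j$ if $f_j \neq 0$ and $y_j = 0$ otherwise.
Hence $y_jf_j \in \{0,1\}$ is the truth value of $f_j \neq 0$.
Every function $\{0,1\}^l \to \{0,1\}$ is a multilinear polynomial with integer coefficients, so one further equation expresses the rule.
\end{proof}

Following~\cite{wibmer}, we call a finite set $B$ of variables \emph{free} for a system $P$ over $(G,k)$ if $I(P) \cap k[B] = 0$.
By flatness, this is unchanged when $k$ is enlarged.
The next lemma is a form of the Nullstellensatz over uncountable fields (cf.~\cite[Theorem~3.1]{psw}).

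\begin{lemma}
\label{l:free}
Let $P$ be a system over $(G,k)$, where $k$ is countable, and let $K \supset k$ be uncountable and algebraically closed.
If $B$ is free, then $P$ has a solution over $K$ whose coordinates indexed by $B$ are algebraically independent over $k$.
In particular, $P$ is consistent if and only if it has a solution over $K$.
\end{lemma}

\begin{proof}
The ideal $I(P)$ misses the multiplicative set $k[B] \setminus \{0\}$, so it lies in a prime ideal that also misses this set.
The residue field of this prime ideal is countable and therefore embeds in $K$ over $k$.
The images of the variables form the required solution.
For the last assertion, take $B = \varnothing$.
\end{proof}

\section{Algebraic mean dimension}
\label{sec:mdim}

In this section, $K$ is an uncountable algebraically closed field, $k \subset K$ is a countable algebraically closed subfield, and $\Sigma \subset A^G$ is the set of solutions over $K$ of a consistent system $P$ over $(G,k)$.
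Every non-empty algebraic subshift of finite type over $(G,K)$ arises in this way.
We say that the variable $x_{g,i}$ is \emph{located} at $g$.
The sets $\Sigma_\Omega$ need not be constructible, so we begin by identifying their Krull dimension.

\begin{proposition}
\label{p:three-dim}
For every finite $\Omega \subset G$, the following integers are equal:
\begin{enumerate}[\rm (i)]
\item $d_1 \coloneqq \dim(\Sigma_\Omega)$;
\item the largest size $d_2$ of a free set of variables located in $\Omega$;
\item $d_3 \coloneqq \max_{c \in \Sigma} \trdeg_k k(c\vert_\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The closure of $\Sigma_\Omega$ has an irreducible component of dimension at least $d_1$.
On this component, some $d_1$ coordinate functions are algebraically independent.
No non-zero polynomial in these variables vanishes on $\Sigma$, so $d_1 \leq d_2$.
Lemma~\ref{l:free} gives $d_2 \leq d_3$.
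\par
Choose $a \in \Sigma_\Omega$ with $\trdeg_k k(a) = d_3$ and let $Z \subset A^\Omega$ be the smallest closed set defined over $k$ that contains $a$.
It is irreducible of dimension $d_3$.
Let $Z'$ be the complement in $Z$ of the countably many proper closed subsets of $Z$ defined over $k$.
Every point of $Z'$ is the image of $a$ under an automorphism of $K$ fixing $k$.
Such automorphisms preserve $\Sigma$, whence $Z' \subset \Sigma_\Omega$.
Take a chain $\{a\} = Z_0 \subsetneq \dots \subsetneq Z_{d_3} = Z$ of irreducible closed sets.
Since $a \in Z_j$, none of the removed subsets contains $Z_j$.
As $K$ is uncountable, $Z' \cap Z_j$ is dense in $Z_j$.
Hence the sets $\Sigma_\Omega \cap Z_j$ form a strictly increasing chain of irreducible closed subsets of $\Sigma_\Omega$, and $d_3 \leq d_1$.
\end{proof}

The next statement is the analogue of the infimum rule for entropy~\cite{dfr}.

\begin{proposition}
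\label{p:infimum}
If $G$ is amenable, then $\mdim(\Sigma) = \inf_E \dim(\Sigma_E)/|E|$, where $E$ runs over the non-empty finite subsets of $G$.
In particular, $\mdim(\Sigma)$ does not depend on the F\o lner net.
\end{proposition}

\begin{proof}
Let $B$ be a free set of $\dim(\Sigma_{F_i})$ variables located in $F_i$.
Each of them is located in $gE$ for exactly $|E|$ elements $g$, all in $F_iE^{-1}$.
Subsets and translates of free sets are free, so at most $\dim(\Sigma_E)$ elements of $B$ are located in any given $gE$.
Therefore
\[
|E| \dim(\Sigma_{F_i}) \leq |F_iE^{-1}| \dim(\Sigma_E).
\]
By~\eqref{e:folner}, we get $\mdim(\Sigma) \leq \dim(\Sigma_E)/|E|$.
The opposite inequality for the infimum follows by taking $E = F_i$.
\end{proof}

\begin{corollary}
\label{c:semicomputable}
If $G$ is finitely generated, amenable, and has decidable word problem, then $\mdim(\Sigma)$ is upper semicomputable.
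\end{corollary}

\begin{proof}
The coefficients of $P$ generate a finitely generated field $k_0$, which is computable.
As the word problem is decidable, we can list the elements of $I(P)$ over $k_0$ and determine which variables appear in each of them.
Let $d_n(E)$ be the largest size of a set $B$ of variables located in $E$ such that $k[B]$ contains no non-zero polynomial among the first $n$ of the list.
This number is computable and non-increasing in $n$.
By Proposition~\ref{p:three-dim}, it equals $\dim(\Sigma_E)$ for large $n$.
If $E_1, E_2, \dots$ is an effective list of the non-empty finite subsets of $G$, then $\min_{j \leq n} d_n(E_j)/|E_j|$ decreases to $\mdim(\Sigma)$ by Proposition~\ref{p:infimum}.
\end{proof}

\section{Drains}
\label{sec:drains}

Enlarging $M$ in Definition~\ref{def:drain}, we always assume that $1_G \in M = M^{-1}$.

\subsection{Virtually nilpotent groups}

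\begin{proposition}
\label{p:no-drain}
A virtually cyclic group admits no drain.
\end{proposition}

\begin{proof}
Suppose that $(W_t)$ is a drain and let $\nu$ be a right-invariant finitely additive probability measure on $G$.
By (D1) and (D2), we have $G = W_tM^t$, so $\nu(W_t) \geq 1/|M^t|$.
By (D3), the partial sums of $\sum_t \nu(W_t)$ are at most $C$.
This is impossible since $|M^t| = O(t)$.
\end{proof}

\begin{proposition}
\label{p:drain-nilpotent}
A finitely generated virtually nilpotent group $G$ that is not virtually cyclic admits a drain.
\end{proposition}

\begin{proof}
Suppose first that $G = \Z^2$.
The sets $Z_n \coloneqq 2^n + 2^{n+1}\Z$, $n \in \N$, are pairwise disjoint.
Let $Z_n[j]$ be the set of integers at distance exactly $j$ from $Z_n$, so that $Z_{n+1}[2^n] = Z_n$.
Form a sequence of sets that starts with $\Z^2$ and continues, for $n = 0,1,2,\dots$ in turn, with
\[
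Z_{n+1}[j] \times Z_n \quad (j = 2^n, \dots, 1) \quad \text{followed by} \quad Z_{n+1} \times Z_{n+1}[j] \quad (j = 2^n, \dots, 1).
\]
Condition (D2) holds with $M = \{-1,0,1\}^2$.
A point lies in at most one set of each of the two displayed kinds, since one coordinate determines $n$ and the other then determines $j$.
Thus (D3) holds with $C = 3$.
\par
In general, $G$ has a torsion-free nilpotent subgroup $H$ of finite index.
Let $z \neq 1_G$ be central in $H$.
The finitely generated nilpotent group $H/\langle z \rangle$ is infinite, so it has an element of infinite order.
A lift of this element and $z$ generate a copy of $\Z^2$.
If $(W_t)$ is a drain on this subgroup and $R$ is a set of representatives of its left cosets, then $(RW_t)$ is a drain on $G$.
\end{proof}

\subsection{Wires}
For the rest of this section, $G$ is finitely generated and not virtually nilpotent.
Fix a finite symmetric generating set with $\sigma$ elements.
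Let $|g|$ be the word length, so that the distance between $g$ and $h$ is $|g^{-1}h|$.
The growth function satisfies $V(r+r') \leq V(r)V(r')$.
All terms $O(\cdot)$ and $o(\cdot)$ below refer to $n \to \infty$ and depend only on $G$ and the generating set.
\par
For $n \geq 1$, let $L_n$ be the least radius of a sphere with at least $8^n$ elements.
Let $\Lambda_n = \Lambda_n^{-1}$ be the sphere of radius $L_n$ about $1_G$ and let $a_n \coloneqq |\Lambda_n|$.
The sequence $(L_n)$ is positive, non-decreasing, and unbounded.
By minimality,
\[
8^n \leq a_n \leq \sigma 8^n \quad \text{and} \quad V(L_n) \leq (L_n+\sigma)8^n.
\]
Theorem~\ref{t:growth} then gives
\begin{equation}
\label{e:Ln}
L_n = 2^{o(n)}, \quad \text{and} \quad V(L_n) \leq 16^n \text{ for large } n.
\end{equation}
Let $r_n$ be the largest integer with $V(r_n) \leq 2^{n/10}$.
The sequence $(r_n)$ is non-decreasing and $0 \leq r_n < L_n$.
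Since $V(10L_n) \leq 2^{40n}$ for large $n$, we have
\begin{equation}
\label{e:rn}
r_{400n} \geq 10L_n \quad \text{for large } n.
\end{equation}
\par
For each $a \in G$, fix a geodesic $\gamma_a(0), \dots, \gamma_a(|a|)$ from $1_G$ to $a$.
A \emph{wire of level} $n$ is a pair $(s,a) \in G \times \Lambda_n$.
Its \emph{top} is $s$, its \emph{foot} is $sa$, and its \emph{trace} is $\{s\gamma_a(i) : 0 \leq i \leq L_n\}$.
Intersections and distances involving wires refer to their traces.
\par
We shall build a forest of wires from the top down, by a branching random walk from which a few branches are removed.
Given a large integer $N$, we look for sets $S_n \subset G$ and families $\WW_n$ of wires of level $n$, for $n = N, N-1, \dots$, with $\WW_N = \varnothing$.
Write $U_{>n}$ for the union of the traces of the wires in $\WW_{n+1}, \dots, \WW_N$.
The conditions at level $n$ are the following, for all $x,g,h \in G$ and $1 \leq j \leq n$.
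\begin{enumerate}
\item[(H0)]
If $n < N$, the tops of the wires of $\WW_n$ lie in $S_{n+1}$ and $S_n$ is the set of their feet.
\item[(H1)]
$\bigl| |S_n \cap x\Lambda_{n-1}| - 2^{-n}a_{n-1} \bigr| \leq 2^{-3n/2}a_{n-1}$.
\item[(H2)]
If $|g| \leq L_{n-1}$ and $|h| \leq 3L_{n-1}$, then at most $2^{1.1n}$ points $s \in S_n \cap x\Lambda_{n-2}g$ satisfy $sh \in (S_n \setminus \{s\}) \cup U_{>n}$.
\item[(H3)]
If $|g| \leq 5L_n$, then $|S_n \cap x\Lambda_j g| \leq n^3(1+2^{-n}a_j)$.
\item[(H4)]
If $|g| \leq 4L_n$, then at most $n^4(L_n+1)(1+2^{-n}a_j)$ wires of $\WW_n$ meet $x\Lambda_j g$.
\item[(H5)]
At most two wires of $\WW_n$ have a given top.
Each wire of $\WW_n$ is at distance more than $r_n$ from $U_{>n+1}$ and from every wire of $\WW_n$ with a different top.
\end{enumerate}
Condition (H1) says that $S_n$ is evenly spread with density $2^{-n}$, and (H5) will give (D3).
The remaining estimates keep the induction going.

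\begin{lemma}
\label{l:thin}
Suppose that {\rm (H4)} and {\rm (H5)} hold at the levels $n+1, \dots, N$.
\begin{enumerate}[\rm (i)]
\item
For $l > n$, a set of diameter at most $r_l$ meets at most four wires of $\bigcup_{m \geq l} \WW_m$.
\item
If $n$ is large and $|g| \leq 4L_{n-1}$, then $|U_{>n} \cap x\Lambda_{n-2}g| \leq 2^{2n+o(n)}$ for all $x \in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two wires meeting the set, whose levels $m' \geq m \geq l$ have the same parity.
Their distance is at most $r_m$.
By (H5) at level $m$, we have $m' = m$ and the tops coincide.
So there are at most two wires of each parity, which shows (i).
\par
The set $T \coloneqq x\Lambda_{n-2}g$ has diameter at most $2L_{n-2} + 2|g| \leq 10L_n$.
By (i) and~\eqref{e:rn}, it meets at most four wires of level at least $400n$.
Each of them, being geodesic, has at most $10L_n+1$ points in $T$.
For $n < m < 400n$, Condition (H4) and~\eqref{e:Ln} show that the wires of $\WW_m$ cover at most
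\[
m^4(L_m+1)^2(1+2^{-m}a_{n-2}) \leq 2^{2n+o(n)}
\]
points of $T$.
Summing over $m$ gives (ii).
\end{proof}

\begin{lemma}
\label{l:wires}
There is an integer $n_0 \geq 3$ such that, for every $N > n_0$, there exist $S_n$ and $\WW_n$, $n_0 \leq n \leq N$, satisfying {\rm (H0)--(H5)} at each of these levels.
\end{lemma}

\begin{proof}
We use descending induction.
Suppose that the levels above $n$ have been constructed.
The argument will only require $n$ to exceed a bound that does not depend on $N$, and this bound is $n_0$.
\par
\emph{Step 1: random candidates.}
If $n < N$, let $J \coloneqq S_{n+1} \times \{1,2\}$.
For each $\iota = (s,\epsilon) \in J$, choose $\omega_\iota \in \Lambda_n$ uniformly and independently.
This gives a wire $w_\iota \coloneqq (s,\omega_\iota)$ with foot $y_\iota \coloneqq s\omega_\iota$.
We say that $\iota$ is \emph{based} at $s$.
Put
\[
\varphi(y) \coloneqq \sum_{\iota \in J} \Prob(y_\iota = y).
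\]
Then $\varphi(y) = 2|S_{n+1} \cap y\Lambda_n|/a_n$, so (H1) at level $n+1$ gives
\begin{equation}
\label{e:intensity}
|\varphi(y) - 2^{-n}| \leq 2^{-1/2} \, 2^{-3n/2}, \quad \text{and hence } \varphi(y) \leq 2^{1-n}.
\end{equation}
Call $\iota$ \emph{blocked} if $w_\iota$ is at distance at most $r_n$ from $U_{>n+1}$.
Say that two distinct indices \emph{conflict} if their wires have the same foot, or if they have different tops and are at distance at most $r_n$.
\par
If $n = N$, let instead $J \coloneqq G$, the index $\iota$ being based at $\iota$.
Independently for each $\iota$, set $y_\iota \coloneqq \iota$ with probability $2^{-N}$ and leave $y_\iota$ undefined otherwise.
Then~\eqref{e:intensity} still holds.
In this case there are no wires, no blocked indices, and no conflicts.
\par
\emph{Step 2: the tests.}
For every $x \in G$, we introduce the tests given by the following events.
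Tests (T3) and (T6) are pair tests and the others are simple.
\begin{enumerate}[\rm (T1)]
\item
$y_\iota \in x\Lambda_j g$, with one test for each $(j,g)$ as in (H3).
\item
$y_\iota \in x\Lambda_{n-2}g$ and $y_\iota h \in U_{>n}$, with one test for each $(g,h)$ as in (H2).
\item
$y_\iota \in x\Lambda_{n-2}g$ and $y_{\iota'} = y_\iota h$, with one test for each $(g,h)$ as in (H2).
\item
$w_\iota$ meets $x\Lambda_j g$, with one test for each $(j,g)$ as in (H4).
\item
$y_\iota \in x\Lambda_{n-1}$ and $\iota$ is blocked.
\item
$y_\iota \in x\Lambda_{n-1}$ and $\iota'$ conflicts with $\iota$.
\end{enumerate}
These events can occur only for indices based within distance $7L_n$ of $x$, and we keep only those indices.
By~\eqref{e:Ln}, there are $2^{O(n)}$ tests for each $x$ and $V(14L_n) \leq 2^{O(n)}$.
Hence each test shares an index with at most $2^{O(n)}$ others.
For large $n$, Lemma~\ref{l:sampling} applies with $\kappa = n^2$.
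We fix an outcome given by that lemma.
We write $X_1, \dots, X_6$ for the values and $\mu_1, \dots, \mu_6$ for the masses of tests of the six kinds.
\par
\emph{Step 3: the masses.}
From~\eqref{e:intensity}, Lemma~\ref{l:thin}.(ii), and independence, we obtain
\begin{align*}
\mu_1 &= \sum_{y \in x\Lambda_j g} \varphi(y) \leq 2^{1-n}a_j, \\
\mu_2 &\leq 2^{1-n} |U_{>n} \cap x\Lambda_{n-2}gh| \leq 2^{n+o(n)}, \\
\mu_3 &\leq \sum_{y \in x\Lambda_{n-2}g} \varphi(y)\varphi(yh) \leq 4^{1-n}a_{n-2} = O(2^n).
\end{align*}
The other masses vanish if $n = N$, so let $n < N$.
The wire $(s,a)$ meets $x\Lambda_j g$ if and only if $s \in x\Lambda_j g\gamma_a(i)^{-1}$ for some $i$.
Here $|g\gamma_a(i)^{-1}| \leq 5L_n$.
Averaging (H3) at level $n+1$ over $a \in \Lambda_n$, we get
\[
\mu_4 \leq 2(L_n+1)(n+1)^3(1+2^{-n}a_j).
\]
If the wire $(s,a)$ is blocked and has its foot in $x\Lambda_{n-1}$, then $s \in S_{n+1} \cap x\Lambda_{n-1}a^{-1}$ and $sh \in U_{>n+1}$ for some $h = \gamma_a(i)u$ with $|u| \leq r_n$.
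For fixed $(a,i,u)$, Condition (H2) at level $n+1$ allows at most $2^{1.1(n+1)}$ such points $s$.
Thus
\[
\mu_5 \leq 2(L_n+1)V(r_n)2^{1.1(n+1)} \leq 2^{1.2n+o(n)}.
\]
Similarly, if $(s,a)$ and $(s',a')$ are at distance at most $r_n$ and $s' \neq s$, then $s' = sh$ for some $h = \gamma_a(i)u\gamma_{a'}(i')^{-1}$ with $|u| \leq r_n$.
Since $|h| \leq 3L_n$ and $sh \in S_{n+1} \setminus \{s\}$, the same condition applies for fixed $(a,a',i,i',u)$.
Adding the contribution of pairs with the same foot, we find
\[
\mu_6 \leq 4(L_n+1)^2V(r_n)2^{1.1(n+1)} + 4^{1-n}a_{n-1} \leq 2^{1.2n+o(n)}.
\]
\par
\emph{Step 4: deletion.}
Choose a maximal family of pairwise disjoint conflicting pairs.
Delete all the indices in these pairs and all the blocked indices.
Let $\WW_n$ consist of the remaining wires $w_\iota$ and let $S_n$ consist of the remaining points $y_\iota$.
By maximality, no conflict is left.
Hence the remaining $y_\iota$ are distinct, and (H0) and (H5) hold.
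For each $x$, the number of deleted indices with $y_\iota \in x\Lambda_{n-1}$ is at most
\begin{equation}
\label{e:deleted}
X_5 + 2X_6 \leq 2^{1.2n+o(n)}.
\end{equation}
\par
\emph{Step 5: verification.}
Consider (T1) with $j = n-1$ and $g = 1_G$.
Its mass is $O(4^n)$, so $|X_1 - \mu_1| \leq 2^{n+o(n)}$.
Together with~\eqref{e:intensity} and~\eqref{e:deleted}, this yields
\[
\bigl| |S_n \cap x\Lambda_{n-1}| - 2^{-n}a_{n-1} \bigr| \leq 2^{-1/2} \, 2^{-3n/2}a_{n-1} + 2^{1.2n+o(n)}.
\]
As $2^{-3n/2}a_{n-1} \geq 2^{1.5n-3}$, Condition (H1) holds for large $n$.
\par
In (H2), at most $X_2$ points $s$ satisfy $sh \in U_{>n}$.
For $h \neq 1_G$, each pair $\{s,sh\}$ meets the pairs $\{s',s'h\}$ for at most two other points $s'$.
Among the points $s \in S_n \cap x\Lambda_{n-2}g$ with $sh \in S_n$, we can therefore select at least a third whose pairs are disjoint.
So there are at most $3X_3$ of them.
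Since $X_2 + 3X_3 \leq 2^{n+o(n)}$, Condition (H2) holds for large $n$.
Finally, (H3) and (H4) follow for large $n$ from $X_1 \leq 6\mu_1 + n^2$ and $X_4 \leq 6\mu_4 + n^2$.
\end{proof}

\begin{proposition}
\label{p:drain-fast}
A finitely generated group that is not virtually nilpotent admits a drain.
\end{proposition}

\begin{proof}
Take $n_0$ and $N$ as in Lemma~\ref{l:wires} and let $M$ be the ball of radius $L_{n_0}$ about $1_G$.
For $n_0 \leq n < N$, put $W(n,i) \coloneqq \{s\gamma_a(i) : (s,a) \in \WW_n\}$, so that $W(n,L_n) = S_n$.
Form the finite sequence that starts with $G$ and continues, for $n = n_0, \dots, N-1$ in turn, with $W(n,L_n), \dots, W(n,1)$.
\par
By (H1), every set $xM$ meets $S_{n_0}$.
Every point of $W(n,i)$ with $i \geq 1$ is adjacent to a point of $W(n,i-1)$, and $W(n,0) \subset S_{n+1}$ by (H0).
Thus consecutive terms satisfy (D2).
By Lemma~\ref{l:thin}.(i), a point lies on at most four wires, and it occurs only once along each of them.
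Thus (D3) holds with $C = 5$.
Neither $M$ nor $C$ depends on $N$, and the length of the sequence tends to infinity with $N$.
Extend these sequences by empty sets.
Any limit point in the compact space $\{0,1\}^{G \times \N}$, as $N \to \infty$, is a drain.
\end{proof}

\section{Drains and algebraic mean dimension}
\label{sec:realization}

In this section, $G$ is an amenable group with a drain $(W_t)$, and $M$ and $C$ are as in Definition~\ref{def:drain}.
We fix an uncountable algebraically closed field $K$ and an upper semicomputable number $\theta \in [0,1]$.
As in~\cite{hm}, the plan is to bound by $\theta$ the density of certain marked sites and to allow a free choice at each of them.

\subsection{The clock}

\begin{lemma}
\label{l:clock}
There is a counter machine with four distinguished counters $\tau, e, p, q$, whose values at time $t$ of the run are written $\tau_t,e_t,p_t,q_t$, such that
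\begin{enumerate}[\rm (i)]
\item
every transition adds $1$ to $\tau$, and adds $0$ or $1$ to each of $p$ and $q$;
\item
if $e_s = 0$, then the next time at which $e$ vanishes is $2s+2$;
\item
$p_t \geq \theta q_t$ for all $t$, $q_t \to \infty$, and $p_t/q_t \to \theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each step, replace $(\tau,e)$ by $(\tau+1,\tau+1)$ if $e = 0$ and by $(\tau+1,e-1)$ otherwise.
This gives (ii).
Let $(\theta_j)$ be a computable non-increasing sequence of rationals in $[\theta,1]$ with limit $\theta$.
Meanwhile, the machine performs rounds $j = 1,2,\dots$, using further counters that include working copies of $p$ and $q$.
In round $j$, it computes $\theta_j$, adds $1$ to $p$ if $p < j\theta_j$, and then adds $1$ to $q$.
By induction, at the end of round $j$ we have $q = j$ and $j\theta_j \leq p \leq 1 + \max_{i \leq j} i\theta_i$.
This implies (iii).
\end{proof}

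We call $s$ an \emph{alarm time} if $e_s = 0$.
The alarm times are $0, 2, 6, 14, \dots$.

\subsection{The subshift}
Choose $\lambda \in K^\times$ of infinite order and a countable algebraically closed subfield $k \subset K$ containing $\lambda$.
Let $D$ be the group $K^\times$ \emph{written additively}, with $\Z \subset D$ generated by $\lambda$.
The machine of Lemma~\ref{l:clock} gives a self-map $\Phi$ of $Q \times D^r$.
Put $\Delta \coloneqq |M|$ and $b \coloneqq 2\Delta^2$.
\par
A \emph{node} is a pair $v = (g,i)$ with $g \in G$ and $1 \leq i \leq C$.
It is \emph{located} at $g$, and it is a \emph{leaf} if $i = 1$.
A configuration assigns an element $z(g) \in K$ to each $g \in G$ and declares each node active or inactive.
An active node $v = (g,i)$ carries:
\begin{itemize}
\item a pointer $(h,j) \in M \times \{2,\dots,C\}$, which designates its \emph{parent} $(gh,j)$;
\item a \emph{clock value} in $Q \times D^r$, with distinguished entries $\tau(v), e(v), p(v), q(v)$;
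\item four registers $N(v), R(v), Y(v), U(v) \in D$.
\end{itemize}
The \emph{children} of $v$ are the active nodes whose parent is $v$.
Data ranging over a finite set are coded by elements of $k$, and all coordinates of an inactive node have fixed values in $k$.
We impose the following rules, where sums run over the children $w$ of $v$.
\begin{enumerate}[\rm (R1)]
\item
Every leaf $v = (g,1)$ is active and has the initial clock value.
It satisfies $N(v) = 1$, $R(v) \in \{0,1\}$, and $Y(v) = U(v) = 0$ in $D$.
We call it \emph{marked} if $R(v) = 1$.
If it is not marked, then $z(g)$ is the zero of $K$.
\item
The parent of an active node $v$ is active, and its clock value is the image under $\Phi$ of that of $v$.
\item
An active node $v$ that is not a leaf has $\tau(v) \neq 0$ and has at least one child, and all its children have the same clock value.
Let $\alpha, \beta \in \{0,1\}$ be the amounts that $\Phi$ adds to $p$ and $q$ at that value.
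Then
\[
N(v) = \sum_w N(w), \quad R(v) = \sum_w R(w), \quad Y(v) = \sum_w Y(w) + \alpha N(v) - \beta R(v).
\]
\item
For $v$ as in (R3), put $U^+(v) \coloneqq \sum_w U(w)$.
If $e(v) \neq 0$, then $U^+(v) - bU(v) \in \{0,\dots,b-1\}$.
If $e(v) = 0$, then $U^+(v) = 0$ and $U(v) = Y(v) + q(v)$.
\end{enumerate}
Together they form a constructible rule over $k$ with memory set $M$.
Let $\Sigma \subset (K^m)^G$ be the algebraic subshift of finite type given by Lemma~\ref{l:rule}.
\par
Fix a configuration in $\Sigma$.
An active node $v$ has \emph{height} $t \in \N$ if $\tau(v) = t$.
Active nodes with $\tau(v) \notin \N$ may exist, and have no height.
The nodes of height $0$ are the leaves, and the children of a node of height $t \geq 1$ have height $t-1$.
A node is \emph{below} $v$ if iterating the parent map takes it to $v$ in zero or more steps.
By induction on $t$, a node $v$ of height $t$ carries the clock value of the run at time $t$, the register $N(v)$ counts the leaves below $v$, the register $R(v)$ counts the marked ones, and
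\begin{equation}
\label{e:Y}
Y(v) = p_tN(v) - q_tR(v).
\end{equation}
\par
Let $\mathcal{V}$ be a set of nodes of height $t$ and suppose that all nodes below $\mathcal{V}$ are located in a finite set $\Omega$.
Let $n_s$ be the number of nodes of height $s$ below $\mathcal{V}$.
By (R3), we have $n_0 \geq n_1 \geq \dots \geq n_t$.
As these numbers add up to at most $C|\Omega|$, we get
\begin{equation}
\label{e:few-nodes}
n_s \leq \frac{C|\Omega|}{s+1} \quad \text{for } 0 \leq s \leq t.
\end{equation}

\subsection{The two inequalities}
The field $K$ has no order.
Rule (R4) makes up for this: it certifies that an integer is non-negative by writing it in base $b$.

\begin{lemma}
\label{l:few-marks}
Let $s$ be an alarm time with $q_s > 0$ and let $F \subset G$ be finite.
In every configuration of $\Sigma$, the number of marked leaves located in $F$ is at most
\[
\Bigl( \frac{p_s}{q_s} + \frac{C}{s+1} \Bigr) |FM^{4s+4}|.
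\]
\end{lemma}

\begin{proof}
For a node $v$ of height at least $s$, let $n_s(v)$ be the number of nodes of height $s$ below $v$ and let $T(v)$ be the sum of their registers $U$.
By (R4) and~\eqref{e:Y},
\[
T(v) = p_sN(v) - q_sR(v) + q_sn_s(v) \in \Z.
\]
We claim that $T(v) - b^iU(v) \in \N$ if $v$ has height $s+i$ with $0 \leq i \leq s+1$.
This is clear for $i = 0$.
For $i \geq 1$, we have $e(v) \neq 0$, and the claim follows by induction from (R4) and the identity
\[
T(v) - b^iU(v) = \sum_w \bigl(T(w) - b^{i-1}U(w)\bigr) + b^{i-1}\bigl(U^+(v) - bU(v)\bigr).
\]
Now let $v$ have height $2s+2$.
Then $U^+(v) = 0$, so summing the claim over the children of $v$ gives $T(v) \in \N$.
In other words,
\[
R(v) \leq \frac{p_s}{q_s}N(v) + n_s(v).
\]
Let $\mathcal{V}$ be the set of nodes of height $2s+2$ that lie above a leaf located in $F$.
All nodes below $\mathcal{V}$ are located in $FM^{4s+4}$.
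It remains to sum the last inequality over $\mathcal{V}$ and to use~\eqref{e:few-nodes}.
\end{proof}

\begin{lemma}
\label{l:many-marks}
The subshift $\Sigma$ is non-empty and $\mdim(\Sigma) \geq \theta$.
\end{lemma}

\begin{proof}
Choose maps $\pi_t \colon W_t \to W_{t+1}$ with $\pi_t(g) \in gM$.
Replacing $W_{t+1}$ by $\pi_t(W_t)$ for $t = 0,1,\dots$ in turn, we can assume that they are onto.
Identify each pair $(g,t)$ such that $g \in W_t$ with the node $(g,i)$, where $i \coloneqq |\{t' \leq t : g \in W_{t'}\}| \leq C$.
These will be the active nodes.
Give the pair $(g,t)$ the parent $(\pi_t(g),t+1)$ and the clock value of the run at time $t$.
Every node then has at most $\Delta$ children.
\par
We mark leaves along a Sturmian word, a device used for forests on groups in~\cite{abt}.
Fix $t$.
For each node of height $t$, number the leaves below it in depth-first order and mark the $l$-th one if $\lfloor \theta l \rfloor > \lfloor \theta(l-1) \rfloor$.
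The leaves below a node $v$ of height at most $t$ are consecutive, so
\begin{equation}
\label{e:balanced}
|R(v) - \theta N(v)| \leq 1.
\end{equation}
By compactness of $\{0,1\}^G$, some marking satisfies~\eqref{e:balanced} at all heights.
We fix it and define $N$, $R$, and $Y$ by (R1) and (R3).
\par
If the height $s$ of $v$ is an alarm time, put $U(v) \coloneqq Y(v) + q_s$.
This integer is non-negative by~\eqref{e:Y}, \eqref{e:balanced}, and $p_s \geq \theta q_s$.
Since $p_s, q_s \leq s$ and $N(v) \leq \Delta^s$, it is at most $s(\Delta^s+1) \leq (2\Delta)^s$.
At the other heights, put $U(v) \coloneqq \lfloor U^+(v)/b \rfloor$.
As $\Delta/b = 1/(2\Delta)$, we have $0 \leq U(v) \leq (2\Delta)^{s-i}$ at height $s+i$ for $0 \leq i \leq s+1$.
Thus $U$ vanishes at height $2s+1$, and (R4) holds.
Finally, give $z$ algebraically independent values over $k$ at the marked leaves and the value zero elsewhere.
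This defines a configuration in $\Sigma$.
\par
Let $F \subset G$ be finite, let $t \in \N$, and put $F^- \coloneqq \{g \in G : gM^{2t} \subset F\}$.
Let $\mathcal{V}$ be the set of nodes of height $t$ that lie above a leaf located in $F^-$.
All nodes below $\mathcal{V}$ are located in $F$.
By Proposition~\ref{p:three-dim}, \eqref{e:balanced}, and~\eqref{e:few-nodes},
\[
\dim(\Sigma_F) \geq \sum_{v \in \mathcal{V}} R(v) \geq \theta|F^-| - \frac{C|F|}{t+1}.
\]
Hence $\mdim(\Sigma) \geq \theta - C/(t+1)$ by~\eqref{e:folner}, and we let $t \to \infty$.
\end{proof}

\begin{proposition}
\label{p:realization}
One has $\mdim(\Sigma) = \theta$.
\end{proposition}

\begin{proof}
Let $c \in \Sigma$, let $F \subset G$ be finite, and put $F' \coloneqq FM$.
The data of a leaf or of an inactive node lie in $k$.
The data of any other node are algebraic over the field generated over $k$ by the data of its children.
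Indeed, (R2)--(R4) express them as Laurent monomials in the latter with coefficients in $k$, except that $U(v)$ may be a $b$-th root of such a monomial.
The parent map has no cycle, because it adds $1$ to $\tau$ and $\lambda$ has infinite order.
Moreover, there are only finitely many nodes located in $F'$, and their children are located in $F'M$.
By induction along the parent map, the data of all nodes located in $F'$, with or without a height, are algebraic over $k(c\vert_{F'M \setminus F'})$.
\par
By Lemma~\ref{l:rule}, the field $k(c\vert_F)$ is contained in the field generated over $k$ by these data and the $z(g)$, $g \in F'$.
By (R1), the number of non-zero $z(g)$ is bounded as in Lemma~\ref{l:few-marks}.
Proposition~\ref{p:three-dim} therefore gives
\[
\dim(\Sigma_F) \leq m|FM^2 \setminus FM| + \Bigl( \frac{p_s}{q_s} + \frac{C}{s+1} \Bigr)|FM^{4s+5}|
\]
for every large alarm time $s$.
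From~\eqref{e:folner}, we deduce that $\mdim(\Sigma) \leq p_s/q_s + C/(s+1)$.
Letting $s \to \infty$, we obtain $\mdim(\Sigma) \leq \theta$.
Lemma~\ref{l:many-marks} completes the proof.
\end{proof}

\section{Drains and consistency}
\label{sec:consistency}

In this section, $G$ is any group with a drain $(W_t)$.
Let $k$ be a field.
Let $Z$ and $\Gamma$ be conditions on $r$-tuples and on pairs of $r$-tuples respectively, each given by a Boolean combination of polynomial equations over $k$.
A \emph{trajectory} over a field $K \supset k$ is a finite or infinite sequence $\xi_0, \xi_1, \dots$ in $K^r$ such that $\xi_0$ satisfies $Z$ and each $(\xi_t,\xi_{t+1})$ satisfies $\Gamma$.
A drain lets us express the initial condition $Z$ by translation-invariant equations.

\begin{lemma}
\label{l:trajectory}
From $Z$ and $\Gamma$, one can effectively build a system $P$ over $(G,k)$ such that, for every field $K \supset k$:
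\begin{enumerate}[\rm (i)]
\item
$P$ has a solution over $K$ if and only if there is an infinite trajectory over $K$;
\item
if $\Omega \subset G$ is finite and non-empty, $t_\Omega \coloneqq \max\{t : W_t \cap \Omega M \neq \varnothing\}$, and there is a trajectory $\xi_0, \dots, \xi_{t_\Omega}$ over $K$, then the translates $gP$, $g \in \Omega$, have a common zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider configurations $c = (c_1,\dots,c_C)$ with $c_i(g) \in K^r$.
We apply Lemma~\ref{l:rule} to the following rule at $g$:
the tuple $c_1(g)$ satisfies $Z$, and for every $i$ there exist $h \in M$ and $j$ such that $(c_i(g),c_j(gh))$ satisfies $\Gamma$.
If $c$ obeys this rule everywhere, then $c_1(1_G)$ is the beginning of an infinite trajectory.
\par
Conversely, let $(\xi_t)$ be an infinite trajectory.
Put $c_i(g) \coloneqq \xi_t$ if $t$ is the $i$-th smallest integer with $g \in W_t$, and $c_i(g) \coloneqq \xi_0$ if there is no such integer.
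By (D1) and (D3), we have $c_1(g) = \xi_0$, and the entries of $c(g)$ are exactly the $\xi_t$ with $g \in W_t$.
The rule then holds by (D2).
This shows (i).
The same formula on $\Omega M$ involves only $\xi_0, \dots, \xi_{t_\Omega}$, where $t_\Omega$ is finite by (D3).
This shows (ii).
\end{proof}

The use of piecewise polynomial iterations to simulate machines and to test transcendence, as in the next proof, comes from~\cite{psw}.

\begin{proposition}
\label{p:failures}
If a finitely generated group $G$ admits a drain, then Conditions {\rm (b)}, {\rm (c)}, and {\rm (d)} of Theorem~\ref{t:consistency} all fail.
\end{proposition}

\begin{proof}
Let $K \supset \overline{k}$ be uncountable and algebraically closed.
By Lemma~\ref{l:free}, the system given by Lemma~\ref{l:trajectory} is consistent if and only if there is an infinite trajectory over $K$.
States of machines will be coded by vectors of zeros and ones.
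\par
(b) Take a counter machine with a designated halting state.
Let $\xi$ consist of two field elements $\lambda, w$, a state, and one field element for each counter, the integer $n$ being represented by $\lambda^n$.
Condition $Z$ says that $w = \lambda \neq 0$ and that the state and counters have the initial value.
Condition $\Gamma$ on $(\xi,\xi')$ says that $w \neq 1$, the state of $\xi$ is not the halting one, $\lambda' = \lambda$, $w' = \lambda w$, and the state and counters are updated by $\Phi$.
These conditions are defined over $k$.
Along an infinite trajectory, $\lambda^{t+1} \neq 1$ for all $t$, so the run is represented faithfully.
Hence an infinite trajectory over $K$ exists if and only if the machine never halts.
This is undecidable.
\par
(c) If $k = \F_p$, keep only the coordinates $\lambda$ and $w$ above.
An infinite trajectory exists over a field if and only if its multiplicative group has an element of infinite order.
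This holds for $K$ but not for $\overline{k}$.
\par
Suppose that $k = \Q$.
Consider the following five instructions acting on a pair $(a,y)$ of field elements:
do nothing; replace $y$ by $ay$; add $1$ to $y$; subtract $1$ from $y$; require $y \neq 0$ and reset $y$ to $0$.
By Horner's rule, for each non-zero $f \in \Z[X]$ there is a word in these instructions that takes $y$ from $0$ to $f(a)$ and then performs the last instruction.
The concatenation of these words over an effective list of all such $f$ is computable.
So there is a counter machine, with states labeled by instructions, whose run produces this concatenation interspersed with idle steps.
Let $\xi$ consist of $a$, $y$, the state, and the counters, now stored through the inclusion $\Z \subset \Q$.
Condition $Z$ prescribes the initial value of the machine and $y = 0$.
Condition $\Gamma$ keeps $a$ fixed, executes the current instruction, and advances the machine.
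An infinite trajectory exists over a field if and only if that field contains a transcendental element $a$.
Again this holds for $K$ but not for $\overline{k}$.
\par
(d) The field $\overline{k}$ contains roots of unity $\zeta$ of arbitrarily large order $n$.
Take $r = 1$, let $Z$ be the condition $\xi = \zeta$, and let $\Gamma$ be the condition that $\xi \neq 1$ and $\xi' = \zeta\xi$.
The resulting systems have a common memory set, a common number of unknowns, and bounded degree.
They are inconsistent, since the longest trajectory is $\zeta, \zeta^2, \dots, \zeta^n$.
However, given $\Omega$, Lemma~\ref{l:trajectory}.(ii) shows that the translates by $\Omega$ generate a proper ideal as soon as $n > t_\Omega$.
\end{proof}

\section{Main results}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{t:drain}]
Combine Propositions~\ref{p:no-drain}, \ref{p:drain-nilpotent}, and~\ref{p:drain-fast}.
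\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:values}]
By Theorem~\ref{t:drain}, the group $G$ admits a drain.
Let $\theta \geq 0$ be upper semicomputable.
So is $\theta - \lfloor \theta \rfloor$, which is realized by Proposition~\ref{p:realization}.
Adjoin $\lfloor \theta \rfloor$ unknowns that appear in no equation.
By Proposition~\ref{p:three-dim}, this adds $\lfloor \theta \rfloor |F|$ to each $\dim(\Sigma_F)$, and (i) follows.
Assertion~(ii) is Corollary~\ref{c:semicomputable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:consistency}]
If (a) fails, then (b), (c), and (d) fail by Theorem~\ref{t:drain} and Proposition~\ref{p:failures}.
Suppose that (a) holds.
If $G$ is finite, there are finitely many variables and the three conditions follow from the classical Nullstellensatz and elimination theory.
Otherwise, write $G$ as a disjoint union of cosets $\langle z \rangle u$, where $z$ has infinite order and $u$ runs over a finite set $R$.
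Regard $x_{z^nu,i}$ as the value at $n \in \Z$ of an unknown indexed by $(u,i)$.
Then $I(P)$ is the ideal of the system $\bigcup_{u \in R} uP$ over $\Z$, which has $m|R|$ unknowns.
This system is computable from $P$ and has the same degree.
After a translation, it has a memory set $\{0,\dots,l\}$ with $l$ depending only on $M$.
Now (b) and (d) follow from Theorem~\ref{t:ops}.(i), and (c) from Theorem~\ref{t:ops}.(ii).
\end{proof}

\section{Counterexamples}
\label{sec:counterexamples}

The first example shows that the implication (b) $\implies$ (a) of Theorem~\ref{t:consistency} is lost if affine space is replaced by a complete variety.

\begin{example}
\label{ex:complete}
Let $G$ be the free group on $a_1, a_2$.
Let $X$ be a projective variety over $\Q$, let $A \coloneqq X(K)$ with $K \supset \Q$ algebraically closed, and let $\Gamma_1, \Gamma_2 \subset A \times A$ be closed and defined over $\Q$.
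Let $\Sigma$ be the set of $c \in A^G$ such that $(c(g),c(ga_i)) \in \Gamma_i$ for all $g$ and $i$.
Put $A_0 \coloneqq A$ and let $A_{n+1}$ be the set of points of $A_n$ having a $\Gamma_i$-successor and a $\Gamma_i$-predecessor in $A_n$ for $i = 1,2$.
By completeness, these sets are closed, so $A_{n+1} = A_n$ for some $n$.
Such an $n$ can be found by elimination.
Every configuration in $\Sigma$ takes its values in $A_n$.
Conversely, as the Cayley graph is a tree, every point of $A_n$ is the value at $1_G$ of a configuration in $\Sigma$.
Thus the emptiness of $\Sigma$ is decidable.
\end{example}

Theorem~\ref{t:values}.(i) requires non-linear equations.

\begin{example}
Let $G = \Z^d$ and let $P$ consist of linear forms.
The linear forms modulo those in $I(P)$ make up a finitely generated module over $K[\Z^d]$, of some rank $\rho$.
A set of variables is free exactly when its image in this module is linearly independent over $K$.
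The variables located in a cube of side $n$ span a subspace of dimension $\rho n^d + O(n^{d-1})$.
By Proposition~\ref{p:three-dim}, the algebraic mean dimension is the integer $\rho$.
\end{example}

Finally, finite generation cannot be dropped from Theorem~\ref{t:consistency}.

\begin{example}
The additive group $G = \Q$ is not virtually cyclic.
However, every memory set lies in an infinite cyclic subgroup, and the equations on the different cosets of this subgroup involve disjoint sets of variables.
Hence (c) and (d) hold for $G$ by Theorem~\ref{t:ops}.
\end{example}

\section{Questions}

\begin{question}
For which groups does Theorem~\ref{t:values}.(i) hold when the alphabet is a complete variety and the local constraints are closed?
\end{question}

\begin{question}
Can the algebraic mean dimensions over an amenable group with undecidable word problem be described in terms of that word problem?
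\end{question}

\begin{question}
Drains make sense on every graph.
Does a connected infinite graph of bounded degree admit one if every finite set $F$ of vertices has at least $\varepsilon|F|^{\varepsilon}$ boundary edges, for some fixed $\varepsilon > 0$?
\end{question}

\end{document}
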